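\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title[Bowers-Stephenson conjecture beyond the structure condition]{\bf The Bowers-Stephenson conjecture beyond the structure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the work of Guo, Luo and Xu, circle packings with inversive distance in $(-1,+\infty)$ are rigid when every triangle satisfies a structure condition. We prove rigidity, in Euclidean and hyperbolic background geometry, under a strictly weaker condition that compares adjacent triangles. For intersecting circles this condition is optimal: it is necessary and sufficient for rigidity whenever Zhou's triangle condition holds, and for all intersection angles in $(0,\pi)$ outside finitely many hyperplanes. We also construct two different circle patterns on smooth closed hyperbolic surfaces with the same triangulation and the same angles, satisfying all hypotheses of Zhou's existence theorem. Thus that theorem has no unconditional uniqueness part.
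\end{abstract}

\section{Introduction}

The rigidity part of the Andreev-Thurston theorem \cite{T} says that a circle pattern with non-obtuse intersection angles on a triangulated surface can be recovered from its cone angles. Bowers-Stephenson \cite{BS} replaced the intersection angles by inversive distances and conjectured that rigidity persists.

Let $M$ be a closed connected surface with a simplicial triangulation $\mathcal T=\{V,E,F\}$ and a weight $I:E\to(-1,+\infty)$. If $I_{ij}\le 1$, we write $I_{ij}=\cos\Theta_{ij}$ and $s_{ij}=\sin\Theta_{ij}$, where $\Theta_{ij}\in[0,\pi)$ is the exterior intersection angle.

\begin{definition}
A radius vector $r\in\R^V_{>0}$ defines edge lengths by
$$l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j\quad\text{or}\quad \cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j$$
in Euclidean or hyperbolic background geometry respectively. It is an inversive distance circle packing metric if the strict triangle inequalities hold on every face. Its curvature $K_i$ is then $2\pi$ minus the sum of the inner angles at $i$. We call $(M,\mathcal T,I)$ rigid if $K$ determines the metric $r$, up to scaling in the Euclidean case.
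\end{definition}

For a face $\sigma=\{ijk\}$, set
$$\gamma_i^\sigma=I_{jk}+I_{ij}I_{ik},\qquad G_\sigma=I_{ij}^2+I_{ik}^2+I_{jk}^2+2I_{ij}I_{ik}I_{jk}-1 .$$
We call $\sigma$ \emph{good} if $\gamma_i^\sigma,\gamma_j^\sigma,\gamma_k^\sigma\ge0$, and \emph{bad} otherwise. The \emph{structure condition}, which goes back to Zhou \cite{Z}, requires all faces to be good. For $I\ge0$, Guo \cite{Guo} proved local rigidity and Luo \cite{L} proved global rigidity. Xu extended their results as follows.

\begin{theorem}[\cite{Guo,L,X1,X2}]\label{known}
If the structure condition holds, then $(M,\mathcal T,I)$ is rigid in Euclidean and in hyperbolic background geometry.
\end{theorem}

The later rigidity theorems for surfaces with boundary \cite{GHZ} and for Glickenstein's discrete conformal structures \cite{X3} also rest on the structure condition. We show that a bad face does no harm if its neighbors compensate for it.

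Note that
\begin{equation}\label{gamma}
(\gamma_i^\sigma)^2=G_\sigma+(1-I_{ij}^2)(1-I_{ik}^2).
\end{equation}
Hence $G_\sigma<0$ forces the three weights of $\sigma$ to lie in $(-1,1)$. In this case $\Theta_{ij},\Theta_{ik},\Theta_{jk}$ are the angles of a spherical triangle, and the side $\phi_i^\sigma$ opposite to $\Theta_{jk}$ satisfies
\begin{equation}\label{phi}
\cos\phi_i^\sigma=\frac{\gamma_i^\sigma}{s_{ij}s_{ik}},\qquad \cot\phi_i^\sigma=\frac{\gamma_i^\sigma}{\sqrt{-G_\sigma}}.
\end{equation}

\begin{definition}
The weight $I$ satisfies the \emph{hinge condition} if
\begin{description}
\item[(H1)] $G_\sigma<0$ for every bad face $\sigma$,
\end{description}
and if, whenever $\sigma=\{ijk\}$ and $\tau=\{ijl\}$ are adjacent faces with $\gamma_i^\sigma<0$,
\begin{description}
\item[(H2)] $I_{il}\le1$ and $\gamma_i^\sigma s_{il}+\gamma_i^\tau s_{ik}\ge0$;
\item[(H3)] if $I_{jl}>1$, then $\gamma_j^\sigma\gamma_l^\tau+(I_{jl}^2-1)\gamma_i^\sigma\ge0$.
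\end{description}
\end{definition}

The hinge condition is empty when the structure condition holds. If $G<0$ on all faces, the structure condition says $\phi_i^\sigma\le\pi/2$, while the hinge condition says only
$$\phi_i^\sigma+\phi_i^\tau\le\pi\qquad\text{for adjacent faces $\sigma,\tau$ and } i\in\sigma\cap\tau .$$
So the two are related as non-obtuse triangulations are related to Delaunay triangulations. For example, on any triangulation give one edge the weight $c\in(-1,0)$ and all other edges the weight $1/2$. The structure condition fails for $c<-1/4$. The hinge condition holds for every $c$, and also after any small perturbation of the weights.

\begin{theorem}\label{main}
If $I:E\to(-1,+\infty)$ satisfies the hinge condition, then $(M,\mathcal T,I)$ is rigid in Euclidean and in hyperbolic background geometry.
\end{theorem}

For intersecting circles, Theorem \ref{main} has a converse.

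\begin{theorem}\label{converse}
Suppose $I:E\to(-1,1]$ satisfies one of the following:
\begin{description}
\item[(a)] the condition \emph{(H1)} holds;
\item[(b)] $I<1$ on all edges, and no bad face has $G_\sigma=0$.
\end{description}
Then the hinge condition, rigidity in Euclidean background geometry and rigidity in hyperbolic background geometry are equivalent.
\end{theorem}

For $I\le1$, (H1) is equivalent to the condition (C1) of Zhou \cite{Z}: on each face, either the three angles $\Theta$ have sum at most $\pi$, or they are the angles of a spherical triangle. Hypothesis (b) allows all $\Theta\in(0,\pi)^E$ except those with $\Theta_{ij}+\Theta_{ik}=\pi+\Theta_{jk}$ on some face.

The original conjecture concerns smooth surfaces, that is, $K=0$, and one might hope that no condition is needed there. Zhou \cite{Z} proved that on an oriented surface of genus $g>1$ a hyperbolic metric with $K=0$ exists under (C1) and
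\begin{description}
\item[(C2)] $\sum_{i=1}^m\Theta(e_i)<(m-2)\pi$ whenever the closed edge path $e_1,\dots,e_m$ is the boundary of an open disk containing a vertex.
\end{description}
He proved uniqueness under the structure condition and asked what happens without it, showing that for almost every $\Theta$ there are finitely many solutions. Theorem \ref{main} gives uniqueness under the hinge condition. In general, uniqueness is false.

\begin{theorem}\label{example}
There exist a triangulated closed oriented surface of genus $g>1$ and $\Theta:E\to(0,\pi)$ satisfying \emph{(C1)} and \emph{(C2)} that admit two hyperbolic circle packing metrics with $K=0$. No automorphism of the weighted triangulation takes one to the other.
\end{theorem}

\begin{remark}
Without \emph{(C2)} there is a much simpler example. Triangulate a flat torus by equilateral triangles of side $\sqrt{3/2}$, and join the center of each triangle to its vertices. Give the old edges the weight $-1/4$, the new edges the weight $-3/4$, and the old vertices the radius $1$. Then each center may be given the radius $1$ or the radius $1/2$ without changing any edge length.
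\end{remark}

As in \cite{Guo,L,X1,X2}, we use the variational principle of Colin de Verdi\`ere \cite{DV} and the extension of the angles by constants from \cite{BPS,L}. Those proofs show that each face contributes a semi-definite matrix to the Jacobian of $K$, which can fail for a bad face (compare \cite{DG,Z}). We instead add the contributions of the two faces at an edge before estimating. Nonnegativity of this sum is the weighted Delaunay condition \cite{G}. It corresponds to convexity of a hyperbolic polyhedron, whose role in rigidity is known from Rivin-Hodgson \cite{RH} and Fillastre-Izmestiev \cite{FI}. No such assumption on the metrics is made here. The converse uses a convexity criterion of Ball \cite{B}.

We do not obtain a necessary and sufficient condition for all weights in $(-1,+\infty)$. In particular, when bad faces occur together with weights larger than $1$, we prove only sufficiency. We also do not treat spherical background geometry, for which see \cite{MS,BBL}.

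Section \ref{s2} contains the proof of Theorem \ref{main}. Theorem \ref{converse} is proved in Section \ref{s3} and Theorem \ref{example} in Section \ref{s4}.

\section{Rigidity under the hinge condition}\label{s2}

\subsection{The Jacobian matrix for a single triangle}

We treat the two geometries together, with the following notation.
$$\begin{array}{l|cccccc}
 & u_i & S_i & C_i & L_{ij} & \chi_{ij} & \delta\\ \hline
\text{Euclidean} & \ln r_i & r_i & 1 & l_{ij} & 1 & 0\\
\text{hyperbolic} & \ln\tanh\frac{r_i}{2} & \sinh r_i & \cosh r_i & \sinh l_{ij} & \cosh l_{ij} & 1
\end{array}$$
The vector $u$ ranges over the convex set $\R^V$ or $\R^V_{<0}$ respectively. Set $\kappa_i=C_i/S_i$, which equals $e^{-u_i}$ or $\cosh u_i$, and
$$\omega_{ij}=\frac{S_iS_j}{L_{ij}^2},\qquad N_{ij}=\frac{L_{ij}^2}{S_i^2S_j^2}=\kappa_i^2+\kappa_j^2+2I_{ij}\kappa_i\kappa_j+\delta(I_{ij}^2-1)>0.$$
For a face $\sigma=\{ijk\}$, set as in \cite{X2}
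$$h_k^\sigma=(1-I_{ij}^2)\kappa_k+\gamma_i^\sigma\kappa_j+\gamma_j^\sigma\kappa_i,\qquad Q_\sigma=\kappa_ih_i^\sigma+\kappa_jh_j^\sigma+\kappa_kh_k^\sigma+\delta G_\sigma .$$
We omit $\sigma$ when it is clear. The cosine law for the inner angle $\theta_i$ reads
\begin{equation}\label{cos}
\cos\theta_i=\frac{t_jt_k-\gamma_i}{\sqrt{(t_j^2+1-I_{ij}^2)(t_k^2+1-I_{ik}^2)}},\qquad t_j=C_i\Big(I_{ij}+\frac{\kappa_j}{\kappa_i}\Big),
\end{equation}
with $t_k$ defined in the same way. One minus the square of the right side equals $(S_iS_jS_k)^2Q/(L_{ij}L_{ik})^2$. So $\sigma$ is nondegenerate if and only if $Q_\sigma>0$. In that case we put
$$x_{ij}^\sigma=h_k^\sigma/\sqrt{Q_\sigma}.$$

\begin{lemma}[\cite{Guo,GT,X1,X2}]\label{derivative}
For any weight and any nondegenerate face $\sigma=\{ijk\}$,
$$\frac{\partial\theta_i}{\partial u_j}=\omega_{ij}x_{ij}^\sigma,\qquad \frac{\partial\theta_i}{\partial u_i}=-\chi_{ij}\omega_{ij}x_{ij}^\sigma-\chi_{ik}\omega_{ik}x_{ik}^\sigma .$$
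\end{lemma}

These formulas are stated for good faces in \cite{X2}. After multiplication by $\sqrt Q$ they are identities between real analytic functions of $(I,r)\in(-1,+\infty)^3\times\R^3_{>0}$, so they hold for all weights.

For $f\in\R^V$, define
$$q_{ij}(f)=\omega_{ij}\big(\chi_{ij}(f_i^2+f_j^2)-2f_if_j\big)\ge0,\qquad H_\sigma(f)=\sum_{e\subset\sigma}x_e^\sigma q_e(f),$$
and let $H_r$ be the sum of $H_\sigma$ over the faces that are nondegenerate at $r$. If $r$ is a circle packing metric, the symmetric matrix $\partial K/\partial u$ is the matrix of $H_r$. We say that $f$ is \emph{trivial} on a set of vertices if it is constant there in the Euclidean case, and zero there in the hyperbolic case. Thus $q_e(f)=0$ if and only if $f$ is trivial on $e$.

\begin{lemma}[\cite{X2}, Sections 2 and 3]\label{good}
Let $\sigma$ be a good face. If $Q_\sigma\le0$, then one of $h_i,h_j,h_k$ is negative. If $Q_\sigma>0$, then $H_\sigma(f)\ge0$, with equality only if $f$ is trivial on $\sigma$.
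\end{lemma}

The next identity is a form of the discriminant computation in \cite{X2}.

\begin{lemma}\label{identity}
For every face $\sigma=\{ijk\}$,
\begin{equation}\label{key}
h_k^2=(1-I_{ij}^2)Q_\sigma+G_\sigma N_{ij}.
\end{equation}
If $G_\sigma<0$, then $\sigma$ is nondegenerate for all $r$, and
\begin{equation}\label{xy}
x_{ij}^\sigma=\frac{s_{ij}\,y^\sigma}{\sqrt{(y^\sigma)^2+N_{ij}}},\qquad\text{where }\ y^\sigma=\frac{h_k^\sigma}{\sqrt{-G_\sigma}}.
\end{equation}
In particular $|x_{ij}^\sigma|<s_{ij}$ in this case.
\end{lemma}

\begin{proof}
The terms containing $\kappa_k$ cancel in $h_k^2-(1-I_{ij}^2)Q$. By \eqref{gamma}, the coefficients of $\kappa_i^2$ and $\kappa_j^2$ are both $G$. The coefficient of $2\kappa_i\kappa_j$ is $\gamma_i\gamma_j-(1-I_{ij}^2)\gamma_k=I_{ij}G$, and the constant term is $\delta(I_{ij}^2-1)G$. This proves \eqref{key}, and the rest follows from it.
\end{proof}

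\subsection{Positive semi-definiteness of the Jacobian matrix of the curvature}

\begin{lemma}\label{hinge}
Assume the hinge condition and let $r\in\R^V_{>0}$. Let $\sigma=\{ijk\}$ be a bad face with $x_{ij}^\sigma\le0$, and let $\tau=\{ijl\}$ be the other face at $\{ij\}$. Then $\tau$ is nondegenerate and $x_{ij}^\sigma+x_{ij}^\tau>0$. If $\tau$ is good, then $h_i^\tau,h_j^\tau,h_l^\tau\ge0$.
\end{lemma}

\begin{proof}
By (H1), $G_\sigma<0$ and $|I_{ij}|<1$. So $h_k^\sigma\le0$ gives
\begin{equation}\label{negative}
\gamma_i^\sigma\kappa_j+\gamma_j^\sigma\kappa_i<0 .
\end{equation}
We may assume $\gamma_i^\sigma<0$.

Suppose $G_\tau<0$. Then $\tau$ is nondegenerate. Its weights lie in $(-1,1)$, so the last assertion is clear. For $p\in\{i,j\}$ we have $\phi_p^\sigma+\phi_p^\tau\le\pi$. Indeed, this is obvious if $\gamma_p^\sigma,\gamma_p^\tau\ge0$, and otherwise it is (H2), by \eqref{phi}. Therefore
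$$y^\sigma+y^\tau=\frac{s_{ij}^2\kappa_k}{\sqrt{-G_\sigma}}+\frac{s_{ij}^2\kappa_l}{\sqrt{-G_\tau}}+(\cot\phi_i^\sigma+\cot\phi_i^\tau)\kappa_j+(\cot\phi_j^\sigma+\cot\phi_j^\tau)\kappa_i>0 .$$
By \eqref{xy}, $x_{ij}^\sigma$ and $x_{ij}^\tau$ are the values at $y^\sigma$ and $y^\tau$ of one odd, strictly increasing function. So their sum is positive.

Suppose $G_\tau\ge0$. Then $\tau$ is good by (H1). Since $I_{ij}<1$, and $I_{il}\le1$ by (H2), we have $h_l^\tau,h_j^\tau\ge0$. If $I_{jl}\le1$, then $h_i^\tau\ge0$ too. If $I_{jl}>1$, then \eqref{negative} and (H3) give
$$h_i^\tau\ge\gamma_l^\tau\kappa_j-(I_{jl}^2-1)\kappa_i\ge\Big(\frac{\gamma_l^\tau\gamma_j^\sigma}{|\gamma_i^\sigma|}-(I_{jl}^2-1)\Big)\kappa_i\ge0 .$$
Thus $\tau$ is nondegenerate by Lemma \ref{good}. Now \eqref{key} gives $x_{ij}^\tau\ge s_{ij}>|x_{ij}^\sigma|$.
\end{proof}

\begin{proposition}\label{psd}
Assume the hinge condition. Then $H_r\ge0$ for all $r\in\R^V_{>0}$. If $r$ is a circle packing metric and $H_r(f)=0$, then $f$ is trivial on $V$.
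\end{proposition}

\begin{proof}
Let $F'$ be the set of good faces for which one of $h_i,h_j,h_k$ is negative at $r$. All other faces are nondegenerate, by Lemmas \ref{good} and \ref{identity}. We have
$$H_r=\sum_{\sigma\in F',\,Q_\sigma>0}H_\sigma+\sum_{e\in E}W_e\,q_e,\qquad W_e=\sum_{\sigma\supset e,\ \sigma\notin F'}x_e^\sigma .$$
If a bad face at $e$ has $x_e^\sigma\le0$, then by Lemma \ref{hinge} the other face at $e$ is not in $F'$, and $W_e>0$. Otherwise all terms of $W_e$ are nonnegative, and those from bad faces are positive. So $W_e\ge0$ always, and $W_e>0$ whenever some face $\sigma\notin F'$ at $e$ is bad or has $x_e^\sigma>0$. With Lemma \ref{good}, this gives $H_r\ge0$.

Now let all faces be nondegenerate and let $H_r(f)=0$. If $\sigma$ is bad, then $q_e(f)=0$ on its three edges. If $\sigma\in F'$, then $H_\sigma(f)=0$. If $\sigma\notin F'$ is good, then $x_e^\sigma q_e(f)=0$ on its three edges, so again $H_\sigma(f)=0$. In each case $f$ is trivial on $\sigma$. Since $M$ is connected, $f$ is trivial on $V$.
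\end{proof}

\subsection{Proof of the rigidity}

\begin{proof}[Proof of Theorem \ref{main}]
Following \cite{BPS,L}, extend the inner angles to all radius vectors by truncating the right side of \eqref{cos} to $[-1,1]$. The extended angles of $\sigma$ are continuous, and they are locally constant where $Q_\sigma<0$. Let $\widetilde K$ be the resulting extension of $K$.

Let $r,r'$ be circle packing metrics with the same curvature, and let $u,u'$ be their coordinates. Set $f=u'-u$, let $r(t)$ correspond to $u+tf$, and consider the continuous function
$$g(t)=\sum_{i\in V}\widetilde K_i(r(t))f_i,\qquad 0\le t\le1 .$$
Each $Q_\sigma(r(t))$ is real analytic in $t$ and positive at $t=0$, so it has finitely many zeros in $[0,1]$. Away from these zeros, $g'(t)=H_{r(t)}(f)\ge0$ by Proposition \ref{psd}. Since $g(0)=g(1)$, the function $g$ is constant. Hence $H_r(f)=g'(0)=0$, and $f$ is trivial on $V$.
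\end{proof}

\section{Necessity of the hinge condition}\label{s3}

\subsection{Two auxiliary lemmas}

In the Euclidean case, $H_r$ is a graph Laplacian with edge weights $w_{ij}=\omega_{ij}(x_{ij}^\sigma+x_{ij}^\tau)$. Its principal cofactors are all equal, and we denote their value by $D(r)$. We use the superscripts $E$ and $H$ to distinguish the two geometries.

\begin{lemma}\label{small}
Let $r$ be a Euclidean circle packing metric. For small $\epsilon>0$, locally uniformly in $r$, the vector $\epsilon r$ is a hyperbolic circle packing metric. As $\epsilon\to0$,
$$H^H_{\epsilon r}\to H^E_r,\qquad \epsilon^{-2}\det H^H_{\epsilon r}\to D(r)\sum_{\sigma=\{ijk\}}r_ir_jr_k\sqrt{Q^E_\sigma(r)} .$$
\end{lemma}

\begin{proof}
We have $\epsilon^2Q^H_\sigma(\epsilon r)\to Q^E_\sigma(r)$, and $x_e^\sigma$, $\omega_e$, $\chi_e$ converge to their Euclidean values. The matrix of $H^H_{\epsilon r}$ is a graph Laplacian plus the diagonal matrix with entries $a_i=\sum_jw_{ij}(\cosh l_{ij}-1)=O(\epsilon^2)$. So its determinant is $(D(r)+o(1))\sum_i a_i+O(\epsilon^4)$. Finally, $\epsilon^{-2}\sum_i a_i$ tends to the Euclidean quantity $\sum_e w_el_e^2$. A face $\sigma$ contributes $\sum_{\{ij\}\subset\sigma}r_ir_jx_{ij}^\sigma=r_ir_jr_k\sqrt{Q_\sigma}$ to this sum.
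\end{proof}

The next lemma is a special case of a theorem of Ball. We include a proof for completeness.

\begin{lemma}[\cite{B}]\label{ball}
Let $\mathcal E$ be a smooth function on an open convex set $U\subset\R^m$. If $\nabla\mathcal E$ is injective and the Hessian of $\mathcal E$ is positive definite at one point, then $\mathcal E$ is convex.
\end{lemma}

\begin{proof}
For $p\in U$, the function $\mathcal E_p(y)=\mathcal E(y)-\langle\nabla\mathcal E(p),y\rangle$ has $p$ as its only critical point. Let $X$ be the set of $p$ at which $\mathcal E_p$ has a local minimum. Such a minimum is necessarily strict, and $X\neq\emptyset$. It suffices to show that $X$ is open and closed in $U$.

If $p\in X$ and $p'$ is close to $p$, then $\mathcal E_{p'}$ attains its minimum over a small closed ball about $p$ at an interior point. This point must be $p'$, so $X$ is open.

Let $p_n\in X$ tend to $p\in U$, and choose $\rho$ with $\overline B(p,3\rho)\subset U$. There is $c>0$ such that $|\nabla\mathcal E_{p_n}|\ge c$ on the shell $\rho\le|y-p|\le2\rho$ for all large $n$. There is also a ball $B\subset B(p,\rho)$ about $p$ on which $\mathcal E_{p_n}$ oscillates by less than $c\rho$ for all large $n$. Fix a large $n$, and let $Y\subset B$ consist of the points whose descending gradient trajectory for $\mathcal E_{p_n}$ converges to $p_n$. The set $Y$ is open and contains $p_n$. Along a trajectory from $Y$ the function drops by less than $c\rho$, so the trajectory cannot cross the shell. Hence the trajectory from a limit point of $Y$ in $B$ stays in $\overline B(p,2\rho)$, and converges to the only critical point. Thus $Y=B$, and $\mathcal E_{p_n}\ge\mathcal E_{p_n}(p_n)$ on $B$. Letting $n\to\infty$ gives $p\in X$.
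\end{proof}

\subsection{Necessity of (H2)}

\begin{proposition}\label{necH2}
Suppose $I\le1$ and \emph{(H1)} holds. If $(M,\mathcal T,I)$ is rigid in one of the two geometries, then \emph{(H2)} holds.
\end{proposition}

\begin{proof}
By Lemmas \ref{good} and \ref{identity}, every radius vector is a circle packing metric. Since $\partial K/\partial u$ is symmetric, $K=\nabla\mathcal E$ for a smooth function $\mathcal E$ on $\R^V$ or $\R^V_{<0}$.

Consider the Euclidean metric $r=\mathbf 1=(1,\dots,1)$. Here $l_{ij}^2=2+2I_{ij}$, the number $\sqrt{Q}$ is twice the area of the face, and
$$h_k=(1+I_{ij})(1-I_{ij}+I_{ik}+I_{jk})=\tfrac14l_{ij}^2(l_{ik}^2+l_{jk}^2-l_{ij}^2).$$
So $\omega_{ij}x_{ij}^\sigma=\frac12\cot\theta_k$, and $H^E_{\mathbf 1}(f)$ is the Dirichlet energy of the piecewise linear extension of $f$. It is positive definite modulo constants. By Lemma \ref{small}, for small $\epsilon$ the form $H^H_{\epsilon\mathbf 1}$ has at least $|V|-1$ positive eigenvalues and positive determinant, so it is positive definite.

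In the hyperbolic case, Lemma \ref{ball} now gives $H^H_r\ge0$ for all $r$. Then $H^E_r\ge0$ for all $r$ by Lemma \ref{small}. In the Euclidean case, restrict $\mathcal E$ to a hyperplane $u_v=0$. Its gradient is injective by rigidity and the Gauss-Bonnet formula, so Lemma \ref{ball} again gives $H^E_r\ge0$ for all $r$. In both cases, the Euclidean angle sum at any vertex $j$ is a nonincreasing function of $r_j$.

Let $\sigma=\{ijk\}$ and $\tau=\{ijl\}$ be adjacent, with $\gamma_i^\sigma<0$. If $G_\tau\ge0$, then $\tau$ is good, and \eqref{gamma} gives $\gamma_i^\tau\ge s_{ij}s_{il}$ and $\gamma_i^\sigma>-s_{ij}s_{ik}$. This implies (H2). So let $G_\tau<0$. Put $r_i=1$ and $r_j=\rho$, and let all other radii tend to $+\infty$. By \eqref{cos}, the angle at $j$ in a face not containing $i$ has a limit independent of $\rho$. The angles at $j$ in $\sigma$ and $\tau$ add up in the limit to
$$g(\rho)=\arccos\frac{I_{jk}\rho-I_{ik}}{\sqrt{1+2I_{ij}\rho+\rho^2}}+\arccos\frac{I_{jl}\rho-I_{il}}{\sqrt{1+2I_{ij}\rho+\rho^2}} .$$
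Hence $g$ is nonincreasing. Since $g'(0)=-\gamma_i^\sigma/s_{ik}-\gamma_i^\tau/s_{il}$, we obtain (H2).
\end{proof}

\subsection{Necessity of (H1)}

When (H1) fails, some radius vectors are degenerate and Lemma \ref{ball} does not apply. We show instead that the Jacobian determinant changes sign.

\begin{proposition}\label{necH1}
Suppose $I<1$, no bad face has $G=0$, and some bad face $\sigma$ has $G_\sigma>0$. Then $(M,\mathcal T,I)$ is rigid in neither geometry.
\end{proposition}

\begin{proof}
We will construct a path of Euclidean circle packing metrics along which $D$ takes both signs. By Lemma \ref{small}, $\det H^H$ then takes both signs along a path of hyperbolic metrics. This suffices, because an injective smooth map from a connected open subset of $\R^m$ to $\R^m$ has constant local degree. In the Euclidean case we apply this fact to $(K_i)_{i\ne v}$ on the hyperplane $u_v=0$.

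Number the vertices $1,\dots,n$ so that $\sigma=\{123\}$ and each $p\ge4$ is adjacent to an earlier vertex. For $3\le p\le n$, let $H_p$ be the Laplacian on $\{1,\dots,p\}$ with the weights $w_{ij}$, modified as follows: if the third vertex of a face $\tau$ at $\{ij\}$ is larger than $p$, replace $x_{ij}^\tau$ by $s_{ij}$. It is defined when all faces within $\{1,\dots,p\}$ are nondegenerate. Let $D_p$ be its principal cofactor, so that $D_n=D$.

\textbf{Step 1: the sign of $D_3$.} For $\{i,j,k\}=\{1,2,3\}$, write $\Theta_k,s_k,x_k,N_k,w_k$ for the quantities on the edge $\{ij\}$. By \eqref{gamma}, $|\gamma_k|>s_is_j$. Moreover
$$\gamma_k\pm s_is_j=\cos\Theta_k+\cos(\Theta_i\mp\Theta_j).$$
Since $\sigma$ is bad, we may therefore relabel so that $\Theta_2+\Theta_3>\pi+\Theta_1$. Then the numbers $g_k=\gamma_k-s_is_j$ satisfy $g_1>0$ and $g_2,g_3<0$. We have
$$Q_\sigma-(s_1\kappa_1+s_2\kappa_2+s_3\kappa_3)^2=2P,\qquad P=g_1\kappa_2\kappa_3+g_2\kappa_1\kappa_3+g_3\kappa_1\kappa_2 .$$
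The quadratic form $P$ is nondegenerate, hence irreducible. It vanishes on a nonempty surface $Z\subset\R^3_{>0}$, and $Q_\sigma>0$ on $Z$. By \eqref{key}, $x_k^2-s_k^2=G_\sigma N_k/Q_\sigma>0$. So the weights $w_k=(x_k+s_k)\kappa_i\kappa_j/N_k$ of $H_3$ do not vanish, and
$$\frac{D_3}{w_1w_2w_3}=\sum_k\frac1{w_k}=\frac{Q_\sigma\sum_k\kappa_k(x_k-s_k)}{G_\sigma\kappa_1\kappa_2\kappa_3}=\frac{Q_\sigma\big(\sqrt{Q_\sigma}-\sum_ks_k\kappa_k\big)}{G_\sigma\kappa_1\kappa_2\kappa_3}.$$
Thus $D_3$ changes sign across $Z$.

\textbf{Step 2: adding a small circle.} Let $p\ge4$, fix $\kappa_1,\dots,\kappa_{p-1}$, and let $r_p=\epsilon\to0$. For a face $\tau=\{pij\}$ with $i,j<p$ we have
$$\epsilon^2Q_\tau\to s_{ij}^2>0,\qquad x_{ij}^\tau\to s_{ij},\qquad x_{pi}^\tau\to\gamma_i^\tau/s_{ij}.$$
So the new faces are nondegenerate for small $\epsilon$, and $H_p\to H_{p-1}$. The weights $w_{pi}$ of $H_p$ are analytic in $(\epsilon\kappa_1,\dots,\epsilon\kappa_{p-1})$ near the origin, and $w_{pi}=\epsilon c_i\kappa_i+O(\epsilon^2)$. Here the constant $c_i$ is a sum of two terms, one for each face $\tau=\{pij\}$ at $\{pi\}$. The term is $\gamma_i^\tau/s_{ij}$ if $j<p$, and $s_{pi}$ if $j>p$. Expanding the determinant along the row and column of $p$ gives
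\begin{equation}\label{expand}
D_p=\big(D_{p-1}+o(1)\big)\sum_iw_{pi}+O\Big(\sum_iw_{pi}^2\Big).
\end{equation}

If some $c_i\ne0$, put $R_p=\sum_i c_i\kappa_i$ and $d=1$. Suppose instead that all $c_i$ vanish. By \eqref{gamma},
$$(\gamma_i^\tau/s_{ij})^2-s_{pi}^2=G_\tau/s_{ij}^2 .$$
The two terms of $c_i$ cannot be $s_{pi}$ and $-s_{pi}$, since the negative one would come from a bad face with $G=0$. So both faces at $\{pi\}$ lie within $\{1,\dots,p\}$, and their values of $G$ are nonzero and of the same sign. Going around $p$, we see that all neighbors of $p$ are earlier vertices, and that $G$ has one strict sign on all faces at $p$. Now $w_{pi}=O(\epsilon^2)$, and $\sum_i w_{pi}=\epsilon^2R_p+O(\epsilon^3)$ for a quadratic form $R_p$ in $\kappa_1,\dots,\kappa_{p-1}$. Put $d=2$. For $\tau=\{pij\}$, \eqref{key} gives
$$\frac{\partial x_{pi}^\tau}{\partial\kappa_j}=-\frac{G_\tau N_{pi}}{Q_\tau^{3/2}}=-\frac{\epsilon G_\tau}{s_{ij}^3}+O(\epsilon^2).$$
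So the coefficient of $\kappa_i\kappa_j$ in $R_p$ is $-2G_\tau/s_{ij}^3$. These coefficients are nonzero and all have the same sign.

In both cases $R_p$ is a nonzero polynomial, and \eqref{expand} gives
\begin{equation}\label{step}
D_p=\epsilon^d\big(R_pD_{p-1}+o(1)\big).
\end{equation}

\textbf{Step 3: the path.} Regard $R_p$ as a polynomial in $\kappa_4,\dots,\kappa_{p-1}$. Let $R_p^*(\kappa_1,\kappa_2,\kappa_3)\not\equiv0$ be its leading coefficient for the lexicographic order in which later variables dominate. Either $R_p^*$ has degree at most one, or $R_p^*=R_p$ is quadratic and the neighbors of $p$ are $1,2,3$. In the second case its three mixed coefficients have the same sign, unlike those of $P$. So $P$ divides none of the $R_p^*$, and some point of $Z$ is a zero of none of them.

Take a short segment $J$ through this point, transverse to $Z$, on which $Q_\sigma>0$ and no $R_p^*$ vanishes. Choose constants $\kappa_4,\kappa_5,\dots,\kappa_n$ in turn, each sufficiently large in terms of the preceding ones. Then all faces are nondegenerate along $J$, and each $R_p$ has the sign of $R_p^*$ on $J$. By Step 1 and \eqref{step}, each of $D_3,D_4,\dots,D_n$ has opposite signs at the two ends of $J$.
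\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The hinge condition implies rigidity by Theorem \ref{main}. Conversely, assume rigidity in one of the geometries. Then (H1) holds, by assumption in case (a) and by Proposition \ref{necH1} in case (b). Proposition \ref{necH2} gives (H2), and (H3) is empty because $I\le1$.
\end{proof}

\section{Non-rigidity of circle packing with zero curvature}\label{s4}

We construct a hyperbolic metric with $K=0$ whose Jacobian matrix has a negative eigenvalue. A second metric with $K=0$ is then found by minimization.

\subsection{Existence of a minimizer}

Set $\alpha_e=\pi-\Theta_e$. For $A\subset V$ and $\sigma\in F$, let $\psi_\sigma(A)$ be $0$ if $\sigma$ has no vertex in $A$, the value of $\alpha$ on the opposite edge if it has exactly one, and $\pi$ if it has two or three. Put
$$\Psi(A)=\sum_{\sigma\in F}\psi_\sigma(A)-2\pi|A| .$$
The inequalities $\Psi(A)>0$ are those used by Thurston \cite{T} and Zhou \cite{Z}.

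\begin{lemma}\label{minimizer}
Suppose $G_\sigma<0$ for all faces and $\Psi(A)>0$ for all nonempty $A\subset V$. Then \emph{(C1)} and \emph{(C2)} hold, and there is a hyperbolic circle packing metric $r'$ with $K=0$ and $H_{r'}\ge0$.
\end{lemma}

\begin{proof}
On each face the $\Theta_e$ are the angles of a spherical triangle, so (C1) holds. The $\alpha_e$ are the sides of its polar triangle, so they satisfy the triangle inequalities.

Cut out the disk in (C2) to obtain a triangulated $m$-gon with a nonempty set $A$ of interior vertices. We show by induction on the number of faces that its perimeter, measured with $\alpha$, exceeds $2\pi$. This is (C2). Suppose first that some interior edge $e$ joins two boundary vertices. If both sides of $e$ contain interior vertices, the perimeter exceeds $4\pi-2\alpha_e>2\pi$. If only one side does, the triangle inequalities show that the perimeter is at least the perimeter of that side. Now suppose there is no such edge. Then each of the $2|A|+m-2$ faces meets $A$, and the faces with exactly one vertex in $A$ correspond to the boundary edges. So the perimeter equals $2\pi+\Psi(A)$.

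By Lemma \ref{identity}, every radius vector is a metric, and $K=\nabla\mathcal E$ on $\R^V_{<0}$. By \eqref{cos}, $\theta_i\to0$ as $r_i\to+\infty$, uniformly in the other radii. So there is $\eta>0$ such that $K_i>0$ whenever $u_i=-\eta$.

Next we claim that
\begin{equation}\label{limit}
-\sum_{i\in A}K_i\to\Psi(A)
\end{equation}
uniformly as $r_i\to0$ and $\kappa_j/\kappa_i\to0$ for all $i\in A$, $j\notin A$. If $i$ is the only vertex of $\{ijk\}$ in $A$, then $t_j\to I_{ij}$ and $t_k\to I_{ik}$ in \eqref{cos}, so $\theta_i\to\alpha_{jk}$. If a face has two or three vertices in $A$, then one of its sides tends to zero, and so does its area. The angle at a vertex outside $A$ also tends to zero, by \eqref{cos}. This proves \eqref{limit}.

Write $u_i=-\eta-v_i$ with $v_i\ge0$, and set $A_\lambda=\{i:v_i>\lambda\}$. Then
$$\frac{d}{dt}\Big|_{t=1}\mathcal E(-\eta\mathbf 1-tv)=\int_0^{\max v}\Big(-\sum_{i\in A_\lambda}K_i\Big)d\lambda .$$
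Since $\kappa_i=\cosh u_i$, \eqref{limit} provides constants $\Lambda,c>0$ such that the integrand is at least $c$ whenever $\lambda$ is at distance at least $\Lambda$ from every $v_i$. The remaining $\lambda$ form a set of measure at most $2\Lambda|V|$, and the integrand is bounded. So the derivative is positive when $\max v=T$, for a large constant $T$. Hence the minimum of $\mathcal E$ over the cube $v\in[0,T]^V$ is not attained where some $v_i=T$. It is not attained where some $v_i=0$ either, because $K_i>0$ there. An interior minimum gives $r'$.
\end{proof}

\subsection{A planar configuration}

Consider five disks of radius $3/2$, labelled $k=-2,\dots,2$, with centers $c_k=(k,(-1)^k)$, together with the four half-planes
$$\sN=\{y\ge-\tfrac1{10}\},\quad \sS=\{y\le\tfrac1{10}\},\quad \sE=\{x\ge2\},\quad \sW=\{x\le-2\}.$$
The essential feature is that $\sN$ and $\sS$ overlap, although they will not be adjacent. We regard the centers of the half-planes as lying at infinity, in the directions of their inner normals. Edges to these centers are then rays, and the following twelve faces tile the plane. The weights are the inversive distances of the configuration.
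$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{faces} & \text{weights} & G\\ \hline
\{k-1,k,k+1\},\ k=-1,0,1 & \frac19,\ \frac19,\ -\frac19 & -\frac{704}{729}\\
\{-2,0,\sN\},\ \{0,2,\sN\},\ \{-1,1,\sS\} & -\frac19,\ -\frac{11}{15},\ -\frac{11}{15} & -\frac{64}{2025}\\
\{1,2,\sE\},\ \{-1,-2,\sW\} & \frac19,\ \frac23,\ 0 & -\frac{44}{81}\\
\{2,\sN,\sE\},\ \{-2,\sN,\sW\} & -\frac{11}{15},\ 0,\ 0 & -\frac{104}{225}\\
\{1,\sS,\sE\},\ \{-1,\sS,\sW\} & -\frac{11}{15},\ \frac23,\ 0 & -\frac4{225}
\end{array}$$
Put $a=\arccos\frac23$ and $b=\arccos\frac{11}{15}$. Then
$$\alpha_{k,k+1}=2a,\qquad \alpha_{k-1,k+1}=\pi-2a,\qquad \alpha_{1\sE}=\alpha_{-1,\sW}=\pi-a.$$
The edges from a disk to $\sN$ or $\sS$ have $\alpha=b$, and all remaining edges have $\alpha=\pi/2$. Since $\cos b<\sqrt5/3=\sin a$, we have
$$\beta:=2a+2b-\pi>0 .$$

\begin{lemma}\label{model}
In this configuration, $\Psi(A)>0$ for every nonempty proper subset $A$ of $\{-2,\dots,2\}$.
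\end{lemma}

\begin{proof}
Let $z$ be the indicator function of $A$. For $\sigma=\{ijk\}$,
$$\psi_\sigma=\sum\alpha_{jk}z_i+\sum(\pi-\alpha_{jk}-\alpha_{ik})z_iz_j+(\alpha_{ij}+\alpha_{jk}+\alpha_{ik}-2\pi)z_iz_jz_k,$$
where the sums are cyclic. Adding over the faces, we find the following nonzero coefficients in $\Psi$:
$$\begin{array}{c|cccccc}
\text{monomial} & z_0 & z_{\pm1} & z_{\pm2} & z_1z_2,\ z_{-1}z_{-2} & z_{k-1}z_{k+1} & z_{k-1}z_kz_{k+1}\\ \hline
\text{coefficient} & \beta & b & \beta/2 & a-\pi/2 & \pi-2a-\beta & 2a-\pi
\end{array}$$
Using $z_k^2=z_k$ and $b=\beta/2+\pi/2-a$, we obtain
\begin{align*}
\Psi(A)={}&\sum_{k=-1}^{1}\Big[\frac\beta2(z_{k-1}-z_{k+1})^2+(\pi-2a)z_{k-1}z_{k+1}(1-z_k)\Big]\\
&+\Big(\frac\pi2-a\Big)\big[z_1(1-z_2)+z_{-1}(1-z_{-2})\big].
\end{align*}
All terms are nonnegative. If they all vanish, the squares give $z_{-2}=z_0=z_2$ and $z_{-1}=z_1$, and the other terms give $z_0=z_1$. Then $z$ is constant.
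\end{proof}

\subsection{Proof of the non-rigidity}

\begin{proof}[Proof of Theorem \ref{example}]
\textbf{Step 1: a metric with $K=0$.} Take a regular quadrilateral in $\mathbb H^2$ with angles $\pi/20$, center $o$ and circumradius $\rho$. Identify the tangent plane at $o$ with $\R^2$ so that the vertices lie on the coordinate axes, and label them $\sN,\sE,\sS,\sW$ accordingly. For small $t>0$, insert five vertices $k$ at the points $\exp_o(tc_k)$, and set
$$r_k=\tfrac32t,\qquad r_{\sN}=r_{\sS}=\rho+\tfrac1{10}t,\qquad r_{\sE}=r_{\sW}=\rho-2t .$$
We call the five new vertices small and the other four large. After rescaling by $1/t$, the nine disks converge to the planar configuration. So for small $t$ the twelve geodesic triangles are nondegenerate and coherently oriented, and they triangulate the quadrilateral. Define the weights to be the inversive distances of these disks. They converge to the weights in the table, so $G<0$ on all faces for small $t$.

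The sides of the quadrilateral have length $l$ with $\cosh l=\cosh^2\rho$. For small $t>0$,
$$\cosh(\rho+t/10)\cosh(\rho-2t)<\cosh^2\rho .$$
So the four sides have $I>0$, that is, $\alpha>\pi/2$.

Reflect the whole picture repeatedly in the sides to tile $\mathbb H^2$. The reflection group is virtually torsion free and residually finite. It therefore has a torsion free, orientation preserving subgroup of finite index for which the quotient triangulation is simplicial. The quotient is a closed hyperbolic surface, with a weighted triangulation and a circle packing metric $r$ with $K=0$.

\textbf{Step 2: $\Psi>0$.} Let $A$ be a nonempty set of small vertices of one quadrilateral. If $A$ is a proper subset of the five, then $\Psi(A)>0$ for small $t$, by Lemma \ref{model} and continuity. If $A$ consists of all five, then $\Psi(A)$ is the sum of $\alpha$ over the four sides minus $2\pi$, which is positive by Step 1. No face contains small vertices of two different quadrilaterals. So $\Psi>0$ on all nonempty sets of small vertices.

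Now let $A=A'\cup B$, where $A'$ consists of small vertices and $B\ne\emptyset$ of large ones. We have $\psi_\sigma(A)\ge\psi_\sigma(A')$ for all $\sigma$. A quadrilateral with a vertex $v\in B$ contains a face $\sigma=\{v,v',k\}$ with $v'$ large. For this face and small $t$,
$$\psi_\sigma(A)-\psi_\sigma(A')\ge\min\{\alpha_{v'k},\,\pi-\alpha_{vv'}\}>\pi/5,$$
because $b>\pi/5$. Forty quadrilaterals meet at each large vertex, so at least $10|B|$ quadrilaterals meet $B$. Hence
$$\Psi(A)>\Psi(A')+10|B|\cdot\frac\pi5-2\pi|B|\ge0 .$$
By Lemma \ref{minimizer}, (C1) and (C2) hold, and there is a metric $r'$ with $K=0$ and $H_{r'}\ge0$.

\textbf{Step 3: $H_r$ has a negative eigenvalue.} Let $f_k=k$ on the five small vertices of one quadrilateral, and $f=0$ elsewhere. On an edge $e$ from a small vertex to a large one, $q_e(f)=O(t)$, and $|x_e^\sigma|<1$ by Lemma \ref{identity}. These edges contribute nothing to $H_r(f)$ as $t\to0$.

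On edges between small vertices, $\chi_e\to1$, and the limits of $x_e^\sigma$ are given by the Euclidean formulas, with $\kappa=2/3$ at the small vertices and $\kappa=0$ at the large ones. Each of the four edges $\{k,k+1\}$ has $\omega\to\frac9{20}$, and $x\to\frac59$ in both adjacent faces. Each of the three edges $\{k-1,k+1\}$ has $\omega\to\frac9{16}$, with $x\to\frac23$ in the face $\{k-1,k,k+1\}$ and $x\to-\frac{44}{45}$ in the other face. Therefore
$$\lim_{t\to0}H_r(f)=4\cdot\frac9{20}\cdot\frac{10}9+3\cdot\frac9{16}\Big(\frac23-\frac{44}{45}\Big)\cdot2^2=-\frac1{10}.$$
So for small $t$ the form $H_r$ has a negative eigenvalue, while $H_{r'}\ge0$. Thus $r\ne r'$, and no automorphism of the weighted triangulation takes $r$ to $r'$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{B} J. M. Ball, \emph{Strict convexity, strong ellipticity, and regularity in the calculus of variations}, Math. Proc. Cambridge Philos. Soc. 87 (1980), 501-513.

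\bibitem{BPS} A. Bobenko, U. Pinkall, B. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155-2215.

\bibitem{BBL} J. C. Bowers, P. L. Bowers, C. O. R. Lutz, \emph{Rigidity of Koebe polyhedra and inversive distance circle packings}, arXiv:2601.22903.

\bibitem{BS} P. L. Bowers, K. Stephenson, \emph{Uniformizing dessins and Bely\u{\i} maps via circle packing}, Mem. Amer. Math. Soc. 170 (2004), no. 805.

\bibitem{DV} Y. Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. 104 (1991), 655-669.

\bibitem{DG} T. Doehrman, D. Glickenstein, \emph{Determinant of the finite volume Laplacian}, arXiv:2108.07308.

\bibitem{FI} F. Fillastre, I. Izmestiev, \emph{Gauss images of hyperbolic cusps with convex polyhedral boundary}, arXiv:0908.2044.

\bibitem{GHZ} H. Ge, B. Hua, Z. Zhou, \emph{Circle patterns on surfaces of finite topological type}, arXiv:1909.03419.

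\bibitem{G} D. Glickenstein, \emph{Geometric triangulations and discrete Laplacians on manifolds}, arXiv:math/0508188.

\bibitem{GT} D. Glickenstein, J. Thomas, \emph{Duality structures and discrete conformal variations of piecewise constant curvature surfaces}, Adv. Math. 320 (2017), 250-278.

\bibitem{Guo} R. Guo, \emph{Local rigidity of inversive distance circle packing}, Trans. Amer. Math. Soc. 363 (2011), 4757-4776.

\bibitem{L} F. Luo, \emph{Rigidity of polyhedral surfaces, III}, Geom. Topol. 15 (2011), 2299-2319.

\bibitem{MS} J. Ma, J.-M. Schlenker, \emph{Non-rigidity of spherical inversive distance circle packings}, Discrete Comput. Geom. 47 (2012), 610-617.

\bibitem{RH} I. Rivin, C. D. Hodgson, \emph{A characterization of compact convex polyhedra in hyperbolic $3$-space}, Invent. Math. 111 (1993), 77-111.

\bibitem{T} W. Thurston, \emph{Geometry and topology of $3$-manifolds}, Princeton lecture notes, Chapter 13.

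\bibitem{X1} X. Xu, \emph{Rigidity of inversive distance circle packings revisited}, Adv. Math. 332 (2018), 476-509.

\bibitem{X2} X. Xu, \emph{A new proof of Bowers-Stephenson conjecture}, arXiv:1904.11127.

\bibitem{X3} X. Xu, \emph{Rigidity of discrete conformal structures on surfaces}, arXiv:2103.05272.

\bibitem{Z} Z. Zhou, \emph{Circle patterns with obtuse exterior intersection angles}, arXiv:1703.01768.

\end{thebibliography}
\end{document}
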